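\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\cc}{\mathfrak c}
\newcommand{\MM}{\mathcal M}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\PP}{\mathcal P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ann}{ann}

\begin{document}

\title[Generalized Bassian Modules over Noetherian Rings]{Generalized Bassian and B+E-Modules \\ over Commutative Noetherian Rings}
\author{Claude}
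\date{Autonomous unpublished manuscript}

\begin{abstract}
Danchev and Keef proved that a generalized Bassian abelian group has finite torsion-free rank and is B+E, that is, the direct sum of a Bassian group and an elementary group. Their conjecture that every B+E-group is generalized Bassian has since been confirmed. We study the range of these three statements among commutative Noetherian rings $R$. If $R$ is a domain and not a field, the ranks of the generalized Bassian modules are exactly the cardinals below $\max(\aleph_0,|\Spec R|)$. We then characterize all $R$ over which every generalized Bassian module is B+E; for $\Z[[x]]$ this property is equivalent to the continuum hypothesis. Finally, we decide when the two classes coincide, apart from one case involving the cardinal $\aleph_1$. For a Jacobson ring they coincide if, and only if, $\Spec R$ is countable and $\dim R\le2$.
\end{abstract}

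\maketitle

\section{Introduction}

Throughout, $R$ is a commutative Noetherian ring with identity, and our reference for commutative algebra is \cite{M}. For a prime $\p$, we write $k(\p)$ for the residue field of $R_\p$ and put $M(\p)=M\otimes_Rk(\p)$. For an ideal $I$, the submodule of $M$ annihilated by $I$ is $M[I]$. Finite sets count as countable, and ``almost all'' means all but finitely many.

\begin{definition}[\cite{CDG1,CDG2,DK,DKTZ}]
A module $M$ is {\it Bassian} if it embeds in $M/N$ only when $N=0$. It is {\it generalized Bassian} if it embeds in $M/N$ only when $N$ is a summand. It is {\it B+E} if it is the direct sum of a Bassian module and a semisimple module.
\end{definition}

We are concerned with two possible properties of $R$:
\begin{enumerate}
\item[(I)] every generalized Bassian $R$-module is B+E;
\item[(II)] every B+E-module over $R$ is generalized Bassian.
\end{enumerate}

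For $R=\Z$, Danchev and Keef showed that generalized Bassian modules have finite rank, deduced (I), and conjectured (II) (\cite{DK}, Theorem~3.5, Corollary~3.6 and Conjecture~1.3). The conjecture was proved by Das, Ko\c{s}an, Ta\c{s}demir and \v{Z}emli\v{c}ka \cite{DKTZ}. They also showed, over any ring, that $B\oplus S$ is generalized Bassian when $S$ is semisimple, $B$ is Bassian, and the multiplicities of the simple summands of $B$ have a common finite bound. Tuganbaev \cite{T2} obtained both (I) and (II) for the singular modules over a non-primitive Dedekind prime ring $A$. He also noted that a non-singular $A$-module of Goldie dimension at least $|A|$ is not Bassian (\cite{T2}, Proposition~2.6; see also \cite{T1}).

We treat arbitrary modules over rings of any dimension. The answers depend on the following primes.

\begin{definition}
A prime ideal is {\it wide} if it is contained in infinitely many maximal ideals.
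\end{definition}

Section~\ref{A} contains the elementary tools. In Section~\ref{B} we find the optimal form of the finite rank theorem. Over a domain that is not a field, the ranks of the generalized Bassian modules are exactly the cardinals below $\max(\aleph_0,|\Spec R|)$ (Theorem~\ref{rank}).

\medskip

In Section~\ref{C} we settle (I) for every $R$. It holds if, and only if, only countably many primes are maximal or wide, and each wide prime lies in at most $\aleph_1$ primes (Theorem~\ref{one}). So (I) is true for all countable rings and false for $\mathbb C[x]$, while for $\Z[[x]]$ it is equivalent to the continuum hypothesis.

\medskip

In Section~\ref{D} we prove that (I) and (II) both hold if every wide prime has height at most $1$ and lies in only countably many primes. This condition is also necessary, unless some wide prime lies in exactly $\aleph_1$ primes (Theorem~\ref{both}). We do not settle that exceptional case, but it causes no difficulty for Jacobson rings or in dimension $1$ (Corollary~\ref{jacobson}). For example, the conjecture of \cite{DK} extends to $\Z[x]$, but (II) fails for $\Z[x,y]$ and for $\mathbb C[x]$. Our proofs do not use the known case $R=\Z$.

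\section{Semisimple summands and wide primes}\label{A}

The first two parts of our first lemma are known (see \cite{DKTZ}).

\begin{lemma}\label{basic}
(a) Summands of Bassian (respectively, generalized Bassian) modules are Bassian (respectively, generalized Bassian).

(b) If $M$ is generalized Bassian and embeds in $M/N$, then $N$ is a semisimple summand.

(c) If $X$ is Bassian and is a quotient of a submodule of $X/N$, then $N=0$.
\end{lemma}

\begin{proof}
For (a), if a summand $H$ of $M$ embeds in $H/N$, then $M$ embeds in $M/N$. For (b), write $M=N\oplus C$. Then $M$ embeds in $C$, hence in $M/N'$ for every $N'\subseteq N$, so all such $N'$ are summands. In (c), $X\cong L/N'$ with $N\subseteq N'\subseteq L\subseteq X$, which forces $N'=0$.
\end{proof}

From now on $\m$ denotes a maximal ideal. We split off semisimple submodules by means of the following criterion.

\begin{lemma}\label{split}
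Let $S$ be a semisimple submodule of $M$. Suppose there are submodules $W_\m\supseteq\m M$ with $W_\m\cap S[\m]=0$ such that each $x\in M$ lies in almost all $W_\m$. Then $S$ is a summand.
\end{lemma}

\begin{proof}
Since $M/W_\m$ is a vector space, there is a retraction $M\to S[\m]$ vanishing on $W_\m$. The sum of these maps is a retraction onto $S$.
\end{proof}

Let $d_\m(M)$ be the dimension of $M[\m]/(M[\m]\cap\m M)$. By Lemma~\ref{split}, it is the largest dimension of a summand annihilated by $\m$.

\begin{lemma}\label{dm}
A generalized Bassian module $M$ is Bassian if, and only if, every $d_\m(M)$ is finite.
\end{lemma}

\begin{proof}
A vector space of infinite dimension is not Bassian, which gives necessity. If $M$ is not Bassian, Lemma~\ref{basic}(b) gives $M=U\oplus C$, where $U\cong R/\m$ for some $\m$ and $M$ embeds in $C$. So $M\oplus U$, and inductively $M\oplus U^n$, embeds in $M$. If $N$ is the image of $U^n$, then $M$ embeds in $M/N$. Hence $N$ is a summand, and $d_\m(M)\ge n$ for all $n$.
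\end{proof}

The next observation extends the device of mapping a free subgroup onto a divisible hull, used in \cite{DK}, Theorem~3.5.

\begin{lemma}\label{absorb}
Let $F\subseteq M$, and let $g,j:M\to E$ be homomorphisms such that $g(F)=E$ and $j$ is injective on $F$. Then $M$ embeds in $M/(F\cap\ker g)$.
\end{lemma}

\begin{proof}
Let $\pi:M\to M/F$ be canonical. Of the two maps $M\to E\oplus M/F$, the map $(j,\pi)$ is injective, and $(g,\pi)$ is surjective with kernel $F\cap\ker g$.
\end{proof}

We will also need to count primes.

\begin{lemma}\label{count}
Let $R$ be a domain with fraction field $Q$, and let $\kappa$ be an infinite cardinal.

(a) If $R$ has at most $\kappa$ primes of height $1$, then $|\Spec R|\le\kappa$, and the module $Q$ is generated by $\kappa$ elements.

(b) Let $G$ be a submodule of a $Q$-vector space, generated by $\kappa$ elements. If $Qv\subseteq G_\q$ for more than $\kappa$ primes $\q$ of height $1$, then $v=0$.
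\end{lemma}

\begin{proof}
(a) By the principal ideal theorem, each non-zero prime is a finite sum of primes of height $1$. Inverting one non-zero element from each non-zero prime produces $Q$.

(b) The submodule $G\cap Qv$ is also generated by $\kappa$ elements, each of which lies in $R_\q v$ for almost all $\q$. So $Qv=R_\q v$ for some $\q$ of height $1$, whence $v=0$.
\end{proof}

An infinite set $\MM$ of maximal ideals {\it converges} to a prime $\p$ if all its members contain $\p$ and each $r\notin\p$ lies in only finitely many of them. Then $\p=\bigcap\MM$ is wide. Every infinite set of maximal ideals has a convergent subset: take an ideal maximal among those contained in infinitely many members, and note that it is prime. Observe also that a prime contained in a wide prime is wide.

We build extensions in the manner of \cite{DK}, Theorem~3.1. Let $\MM$ be any set of maximal ideals, and let $T_\m$ be an $R/\m$-vector space for each $\m\in\MM$. Put $T=\bigoplus T_\m\subseteq P=\prod T_\m$. If $\MM$ converges to $\p$, then $P/T$ is a $k(\p)$-vector space. Given a module $X$ with $\m X=X$ for all $\m\in\MM$, and a homomorphism $\theta:X\to P/T$, set
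$$M_\theta=\{(x,u)\in X\oplus P:\theta(x)=u+T\}.$$
Then $M_\theta/T\cong X$, so $M_\theta=T_\m+\m M_\theta$ for $\m\in\MM$. The map $\pi_\m(x,u)=u(\m)$ fixes $T_\m$ and annihilates $\m M_\theta$. Therefore,
\begin{equation}\label{proj}
M_\theta=T_\m\oplus\m M_\theta,\quad\text{with projection }\pi_\m\text{ onto }T_\m.
\end{equation}

\section{Ranks of generalized Bassian modules}\label{B}

An abundance of primes produces Bassian modules of infinite rank.

\begin{proposition}\label{rigid}
Let $R$ be a domain, $\p$ a prime and $\kappa$ an infinite cardinal. Let $\QQ$ be a set of more than $\kappa$ primes of height $1$, none contained in $\p$. There are rings $R\subseteq A_\alpha\subseteq R_\p$, for $\alpha<\kappa$, such that:

(a) $X=\bigoplus A_\alpha$ is a Bassian $R$-module;

(b) every injective endomorphism of $X$ maps each $A_\alpha$ into itself;

(c) an element of $R$ lying outside $\p$ and outside all members of $\QQ$ is a unit in every $A_\alpha$.
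\end{proposition}

\begin{proof}
Partition $\QQ$ into sets $\QQ_\alpha$ ($\alpha<\kappa$) of cardinality greater than $\kappa$. Inside the fraction field $Q$, put
$$A_\alpha=R_\p\cap\bigcap_{\q\in\QQ\setminus\QQ_\alpha}R_\q.$$
Then (c) is clear. Let $\q\in\QQ_\alpha$ and $a\in\q\setminus\p$. Only finitely many primes of height $1$ contain $a$. So for each $n$ there is $b\notin\q$ lying in $a^nR_{\q'}$ for all $\q'\in\QQ\setminus\QQ_\alpha$, and then $b/a^n\in A_\alpha$. Hence $(A_\alpha)_\q=R_\q[1/a]=Q$. If $F\subseteq X$ is the free module on the identity elements $e_\beta\in A_\beta$, it follows that $X_\q=F_\q+Qe_\alpha$.

Let $f:X\to X/N$ be injective, and put $V=QX$ and $W=QN$. Then $f$ induces an injection $g:V\to V/W$. For every $\q\in\QQ_\alpha$ we have $Qg(e_\alpha)\subseteq(F_\q+Qe_\alpha+W)/W$. Lemma~\ref{count}(b), applied in $V/(Qe_\alpha+W)$, shows that $g(e_\alpha)$ is a scalar multiple of $e_\alpha+W$. As $g$ is injective, the cosets $e_\alpha+W$ are linearly independent. Thus $W=0$, and both (a) and (b) follow.
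\end{proof}

We can now list all the ranks that occur. For $R=\Z$ this is the finite rank theorem of \cite{DK}.

\begin{theorem}\label{rank}
Let $R$ be a domain that is not a field, and let $\lambda=\max(\aleph_0,|\Spec R|)$. Every generalized Bassian module has rank less than $\lambda$, and every cardinal $\kappa<\lambda$ is the rank of a torsion-free Bassian module.
\end{theorem}

\begin{proof}
Suppose $M$ contains a free module $F$ of rank $\lambda$. The injective module $E=Q^{(\lambda)}$ is generated by $\lambda$ elements, by Lemma~\ref{count}(a). Choose an injection $j:F\to E$ and a surjection $g:F\to E$ vanishing on one basis element, and extend both to $M$. By Lemma~\ref{absorb}, $M$ embeds in $M/N$ for some $N$ containing a copy of $R$. By Lemma~\ref{basic}(b), $M$ is not generalized Bassian.

If $\kappa$ is finite, a comparison of ranks shows that $R^\kappa$ is Bassian. If $\kappa<\lambda$ is infinite, there are more than $\kappa$ primes of height $1$, and Proposition~\ref{rigid} applies with $\p=0$.
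\end{proof}

We need a similar bound at other primes. Its proof uses Chevalley's lemma (\cite{ZS}, Chapter~VIII, Theorem~13) in the following form: {\it in a complete local ring with maximal ideal $\n$, if a downward directed family of ideals has intersection $\cc$, then each $\cc+\n^n$ contains a member of the family.} The usual statement is for descending sequences. To reduce to it, choose a descending sequence whose $n$th term has the smallest possible image modulo $\n^n$; its intersection is again $\cc$.

\begin{proposition}\label{fibre}
Let $\kappa$ be $\aleph_0$ or $\aleph_1$, and let $\p$ be a non-maximal prime. Suppose that $\p$ contains fewer than $\kappa$ primes, each of which lies in at most $\kappa$ primes of $R$. If $M$ is generalized Bassian, then $\dim M(\p)<\kappa$.
\end{proposition}

\begin{proof}
Put $A=R_\p$. Call an $A$-module {\it small} if it contains no direct sum of $\kappa$ non-zero submodules. Equivalently, its injective hull is a direct sum of fewer than $\kappa$ modules $E(A/\q)$.

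The small modules are closed under submodules, extensions and essential extensions. They are also closed under quotients. Indeed, if $\kappa=\aleph_1$, each $E(A/\q)$ is countably generated by Lemma~\ref{count}(a), so small means countably generated. If $\kappa=\aleph_0$, then $\dim A\le1$, and $k(\q)/(A/\q)$ is Artinian for each $\q$. In that case small means having a finitely generated submodule with Artinian quotient.

It suffices to show that $V=M_\p$ is small, so assume it is not. Then $M_\q$ contains $k(\q)^{(\kappa)}$ for some $\q\subseteq\p$. Replacing $\p$ by a minimal such $\q$ preserves the hypotheses. Let $\Gamma$ consist of the elements of $V$ annihilated by a power of $\p$. Then $\Gamma$ is not small, but $V/\Gamma$ is small by minimality. Note that $\Gamma$ is a module over the completion $(\hat A,\n)$ of $A$. Annihilators below are taken in $\hat A$.

Let $\mathcal J$ be the set of ideals $\mathfrak a$ of $\hat A$ with this property: for every small $D\subseteq V$ there is $y\in\Gamma$ with $Ay\cap D=0$ and $\ann y\subseteq\mathfrak a$. If $y$ is chosen for $\mathfrak a$ and $D$, and $y'$ for $\mathfrak a'$ and $D+Ay$, then $y+y'$ serves for $\mathfrak a\cap\mathfrak a'$ and $D$. So $\mathcal J$ is directed. Put $J=\bigcap\mathcal J$. By Chevalley's lemma, $J+\n^n\in\mathcal J$ for all $n$.

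\medskip

We claim that $J\Gamma$ is small. Otherwise $b\Gamma$ is not small for some $b\in J$. If $D\subseteq\Gamma$ is small and $H\subseteq\Gamma$ is maximal with $H\cap D=0$, then $\Gamma/H$ is an essential extension of $D$. It is therefore small, and so $bH\ne0$. Hence we can recursively choose a direct sum $\bigoplus_{\alpha<\kappa}Aw_\alpha\subseteq\Gamma$ with all $bw_\alpha\ne0$. The ideals $\bigcap_{\alpha\ge\beta}\ann w_\alpha$ increase with $\beta$, so they are eventually equal to an ideal $\cc$, and $b\notin\cc$.

Any small $D$ meets $\bigoplus_{\alpha\ge\beta}Aw_\alpha$ trivially for large $\beta$, since the socle of $D$ has dimension less than $\kappa$. The annihilators of the finite sums of distinct $w_\alpha$ with $\alpha\ge\beta$ form a directed family with intersection $\cc$. By Chevalley's lemma, $\cc+\n^n\in\mathcal J$ for every $n$. Thus $b\in J\subseteq\bigcap_n(\cc+\n^n)=\cc$, a contradiction. This proves the claim, and in particular $J\subseteq\n$.

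\medskip

Let $C\subseteq V$ be maximal with $C\cap\Gamma=0$. Then $C$ is small. Also, $V/C$ is an essential extension of $\Gamma$, so it is $\p$-power torsion and is an $\hat A$-module. Define $C'$ by $C'/C=J(V/C)$. Since $J$ is finitely generated and $J\Gamma$ and $V/(C+\Gamma)$ are small, $C'$ is small.

Partition $\kappa$ into sets $I_1,I_2,\dots$ of cardinality $\kappa$. Recursively choose $y_\alpha\in\Gamma$ so that the sum $C'+\sum_{\alpha<\kappa}Ay_\alpha$ is direct and $\ann y_\alpha\subseteq J+\n^n$ for $\alpha\in I_n$. Then $G=\bigoplus Ay_\alpha$ embeds in the $\hat A/J$-module $V/C'$.

Let $E$ be the injective hull of $k(\p)^{(\kappa)}$ over $\hat A/J$. There is an injection $j:G\to E$. By Lemma~\ref{count}(a), each $E[\n^n]$ is generated over $R$ by $\kappa$ elements. So we may choose $e_\alpha\in E[\n^n]$ for $\alpha\in I_n$ in such a way that the $e_\alpha$ generate $E$ over $R$ and $e_0=0$. Define $g:G\to E$ by $g(y_\alpha)=e_\alpha$. Both $g$ and $j$ extend to $V/C'$, and so give homomorphisms $M\to E$.

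Before choosing the $e_\alpha$, we may multiply each $y_\alpha$ by an element of $R\setminus\p$, so that it is the image of some $x_\alpha\in M$ with $Rx_\alpha\to V$ injective. Then $F=\sum Rx_\alpha$ embeds in $G$, and $g(F)=E$. By Lemma~\ref{absorb}, $M$ embeds in $M/N$ for some $N\supseteq Rx_0$. But $Rx_0$ contains a copy of $R/\p$, which is not semisimple. This contradicts Lemma~\ref{basic}(b).
\end{proof}

\section{Decompositions of generalized Bassian modules}\label{C}

Call a family of sets {\it almost point-finite} if, after finitely many elements are deleted from each member, every point lies in only finitely many members. All our counterexamples to (I) come from the next lemma.

\begin{lemma}\label{machine}
For each $\alpha$ in an index set, let $\MM_\alpha$ be a set of maximal ideals converging to $\p_\alpha$, and let $A_\alpha$ be an $R$-algebra with an $R$-algebra homomorphism $A_\alpha\to k(\p_\alpha)$. Suppose that $X=\bigoplus A_\alpha$ is Bassian, has zero socle, and satisfies $\m X=X$ for all $\m\in\bigcup\MM_\alpha$. Suppose also that every injective endomorphism of $X$ maps each $A_\alpha$ into itself. If $R$ satisfies {\rm(I)}, then the family $(\MM_\alpha)$ is almost point-finite.
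\end{lemma}

\begin{proof}
For $\m\in\MM=\bigcup\MM_\alpha$, let $T_\m$ have a basis $\eps_{\alpha,\m}$ indexed by those $\alpha$ with $\m\in\MM_\alpha$. Let $u_\alpha\in P$ have coordinate $\eps_{\alpha,\m}$ at each $\m\in\MM_\alpha$, and $0$ elsewhere. The image of $\prod_{\m\in\MM_\alpha}R\eps_{\alpha,\m}$ in $P/T$ is a $k(\p_\alpha)$-vector space. Define $\theta$ on $A_\alpha$ by $\theta(a)=\bar a(u_\alpha+T)$, where $\bar a$ is the image of $a$ in $k(\p_\alpha)$. Put $M=M_\theta$ and $y_\alpha=(1_\alpha,u_\alpha)\in M$. The socle of $M$ is $T$.

We show that $M$ is generalized Bassian. Let $f:M\to M/N$ be injective. The kernel $K$ of the composite $M\to M/(N+T)$ embeds in $(N+T)/N$, so $K\subseteq T$. Thus $X$ is a quotient of the submodule $M/K$ of $M/(N+T)$, and $N\subseteq T$ by Lemma~\ref{basic}(c). The socle of $M/N$ is now $T/N$, so $f$ induces an injective endomorphism of $X$. Hence $f(y_\alpha)=(c,w)+N$ with $c\in A_\alpha$, and $w(\m)\in R\eps_{\alpha,\m}$ for almost all $\m\in\MM_\alpha$.

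The map $f$ respects the decompositions of $M$ and $M/N$ given by \eqref{proj}. So $f(\eps_{\alpha,\m})$ is a scalar multiple of $\eps_{\alpha,\m}+N$ for all $\m$ in a cofinite subset $\MM'_\alpha$ of $\MM_\alpha$. Let $Z_\m$ be the span of the $\eps_{\alpha,\m}$ with $\m\in\MM'_\alpha$. Since $f$ is injective, the cosets of these vectors are linearly independent, and $Z_\m\cap N=0$. Put $W_\m=Z_\m\oplus\m M$ for $\m\in\MM$, and $W_\m=M$ otherwise. An element of $X$ involves only finitely many $\alpha$, so each element of $M$ lies in almost all $W_\m$. By Lemma~\ref{split}, $N$ is a summand.

By (I), $M=H\oplus S$ with $H$ Bassian and $S$ semisimple. For $\m\in\MM$, \eqref{proj} shows that $\pi_\m(H)=H[\m]$ has dimension $d_\m(H)$, which is finite. The $S$-component of $y_\alpha$ has finite support, so $\eps_{\alpha,\m}=\pi_\m(y_\alpha)\in H[\m]$ for almost all $\m\in\MM_\alpha$. Delete the exceptional $\m$ from $\MM_\alpha$. By linear independence, each $\m$ then lies in at most $d_\m(H)$ of the sets.
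\end{proof}

This brings us to the characterization of (I).

\begin{theorem}\label{one}
Every generalized Bassian $R$-module is {\rm B+E} if, and only if, the following two conditions hold:

(a) $R$ has only countably many maximal ideals and only countably many wide primes;

(b) every wide prime is contained in at most $\aleph_1$ primes.
\end{theorem}

\begin{proof}
Assume (a) and (b), and let $M$ be generalized Bassian. By Proposition~\ref{fibre} with $\kappa=\aleph_1$, the space $M(\p)$ has countable dimension for each wide $\p$. So there is a sequence $x_1,x_2,\dots$ in $M$ whose images span all these spaces. List the maximal ideals as $\m_1,\m_2,\dots$, and put
$$W_n=\m_nM+Rx_1+\dots+Rx_n.$$

Each $x\in M$ lies in almost all $W_n$. If not, some set of ideals $\m_n$ with $x\notin W_n$ converges to a prime $\p$. We have $sx\in\p M+Rx_1+\dots+Rx_k$ for some $k$ and some $s\notin\p$. One of these $\m_n$ has $n\ge k$ and $s\notin\m_n$, and this gives $x\in W_n$.

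Let $S_n$ be a complement of $M[\m_n]\cap W_n$ in $M[\m_n]$. By Lemma~\ref{split}, $M=H\oplus\bigoplus S_n$ for some $H$. Now
$$d_{\m_n}(H)=\dim\,(M[\m_n]\cap W_n)/(M[\m_n]\cap\m_nM)\le n,$$
so $H$ is Bassian by Lemmas~\ref{basic}(a) and~\ref{dm}.

\medskip

Conversely, assume (I). This property passes to every factor ring of $R$. We proceed in five steps.

\smallskip

{\it Step 1. If the primes $\q_\alpha$ are pairwise incomparable and $\MM_\alpha$ converges to $\p_\alpha\supseteq\q_\alpha$, then $(\MM_\alpha)$ is almost point-finite.}

Apply Lemma~\ref{machine} with $A_\alpha=(R/\q_\alpha)_{\p_\alpha}$. No $\p_\alpha$ is maximal, so $X$ has zero socle and $\m X=X$ for all $\m$. By incomparability, $\operatorname{Hom}(A_\alpha,A_\beta)=0$ for $\alpha\ne\beta$. Finally, a non-zero $N\subseteq X$ has some $\q_\alpha$ as an associated prime. Then $X_{\q_\alpha}=k(\q_\alpha)$ and $(X/N)_{\q_\alpha}=0$, so $X$ does not embed in $X/N$.

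\smallskip

{\it Step 2. Every convergent set is countable.}

Suppose an uncountable set $\MM$ converges. Factoring out its limit, we may assume that $R$ is a domain and the limit is $0$. For $\m\in\MM$ choose $0\ne s_\m\in\m$, and let $Y_\m$ be the finite set of height $1$ primes containing $s_\m$. By the $\Delta$-system lemma (\cite{J}, Theorem~9.18), we may shrink $\MM$, keeping it uncountable, so that any two of these sets intersect in the same set $Y$. Each $\m$ contains a member of $Y_\m$, while each member of $Y$ lies in only finitely many $\m\in\MM$. So $Y_\m\ne Y$ for almost all $\m$.

Split $\MM$ into uncountable sets $\MM'$ and $\MM''$. The set $\QQ=\bigcup_{\m\in\MM''}(Y_\m\setminus Y)$ is uncountable, and none of its members contains an $s_\m$ with $\m\in\MM'$. Proposition~\ref{rigid}, with $\p=0$ and $\kappa=\aleph_0$, gives algebras satisfying the hypotheses of Lemma~\ref{machine} with $\MM_\alpha=\MM'$ for all $\alpha<\omega$. But countably many cofinite subsets of $\MM'$ have a common point, a contradiction.

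\smallskip

{\it Step 3. There are only countably many maximal ideals.}

Otherwise there are uncountable sets $\MM$ of maximal ideals of bounded height. For such a set, let $h(\MM)$ be the largest height of a prime lying in infinitely many members. Choose $\MM$ with $h=h(\MM)$ minimal. Let $\PP$ be the set of primes of height $h$ lying in infinitely many members of $\MM$. For $\p\in\PP$, put $\MM_\p=\{\m\in\MM:\p\subseteq\m\}$. If $r\notin\p$, the finitely many minimal primes over $\p+Rr$ have height greater than $h$. Hence $\MM_\p$ converges to $\p$.

By Steps 1 and 2, the $\MM_\p$ are countable and have cofinite subsets $\MM'_\p$ such that each $\m$ lies in only finitely many $\MM'_\p$. Join two elements of $\MM$ if they lie in a common $\MM'_\p$. This graph has countable components. Choosing one point from each component gives an uncountable set $\MM^*$ that meets every $\MM_\p$ in a finite set. Then $h(\MM^*)<h$, a contradiction.

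\smallskip

{\it Step 4. There are only countably many wide primes.}

Otherwise uncountably many wide primes $\q_\alpha$ have the same height. For each, choose a convergent set $\MM_\alpha$ of maximal ideals containing $\q_\alpha$. An uncountable family of infinite subsets of a countable set is not almost point-finite. This contradicts Steps 1 and 3.

\smallskip

{\it Step 5. Condition (b) holds.}

If not, factor out an offending prime. Then $R$ is a domain with more than $\aleph_1$ primes of height $1$, by Lemma~\ref{count}(a), and some countable set $\MM$ converges to a prime $\p$. Choose $s_\m\in\m\setminus\p$ for $\m\in\MM$. Let $\QQ$ consist of the height $1$ primes that are not contained in $\p$ and contain no $s_\m$. By Step 4, this excludes only countably many primes. Apply Proposition~\ref{rigid} with $\kappa=\aleph_1$, and then Lemma~\ref{machine} with $\MM_\alpha=\MM$ for all $\alpha<\omega_1$. We reach the same contradiction as in Step 4.
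\end{proof}

In a Jacobson ring every non-maximal prime is wide, and in dimension at most $1$ there are only finitely many non-maximal primes. This yields the following.

\begin{corollary}\label{countable}
If $\Spec R$ is countable, then {\rm(I)} holds. The converse is true when $R$ is Jacobson or $\dim R\le1$.
\end{corollary}

The cardinal $\aleph_1$ in Theorem~\ref{one} matters even for a familiar ring.

\begin{example}\label{CH}
Every generalized Bassian $\Z[[x]]$-module is B+E if, and only if, $2^{\aleph_0}=\aleph_1$.
\end{example}

\begin{proof}
The maximal ideals are the ideals $(p,x)$, with $p$ a prime number, so the wide primes are $0$ and $(x)$. It remains to check that there are $2^{\aleph_0}$ primes, and there are clearly no more. For each $2$-adic integer $c$ of valuation $1$, evaluation at $c$ maps $\Z[[x]]$ onto the ring of $2$-adic integers. That ring has no non-trivial automorphism, so distinct $c$ give distinct kernels.
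\end{proof}

\section{Adding semisimple summands to Bassian modules}\label{D}

We turn to (II). The following result needs no common bound on the numbers $d_\m(B)$, in contrast with \cite{DKTZ}, Theorem~4.1. Sequences like the $x_i$ in its proof are used for another purpose in \cite{DQZ}.

\begin{theorem}\label{add}
Let $B$ be a Bassian module such that $\dim B(\p)$ is finite for every wide prime $\p$. Then $B\oplus S$ is generalized Bassian for every semisimple $S$.
\end{theorem}

\begin{proof}
Put $M=B\oplus S$, and let $f:M\to M/N$ be injective. Call $W\subseteq M$ {\it stable} if $f(W)\subseteq(W+N)/N$. Sums of stable submodules are stable, and each $\m M$ is stable. Let $W_\m\supseteq\m M$ be the largest stable submodule of $B+\m M$.

We claim that each $x\in M$ lies in almost all $W_\m$. If not, some set $\MM$ of ideals $\m$ with $x\notin W_\m$ converges to a prime $\p$. Choose $x_0=x,x_1,\dots$ with $f(x_i)=x_{i+1}+N$. Since $M(\p)=B(\p)$ has finite dimension, there are $n\ge1$ and $s\notin\p$ with
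$$sx_n\in Rx_0+\dots+Rx_{n-1}+\p M.$$
For almost all $\m\in\MM$, we have $s\notin\m$ and $x_0,\dots,x_{n-1}\in B+\m M$. For such $\m$, the submodule $Rx_0+\dots+Rx_{n-1}+\m M$ contains $x_n$. It is therefore stable and lies in $W_\m$, a contradiction.

So there is a natural map $M\to\bigoplus_\m M/W_\m$, and its kernel $B'$ lies in $\bigcap_\m(B+\m M)=B$. The quotient $M/B'$ is semisimple. The image of $N$ in $\bigoplus M/W_\m$ is the direct sum of its projections, so $\bigcap_\m(W_\m+N)=B'+N$. Hence $B'$ is stable.

It suffices to prove that $N'=N\cap B'$ is zero. For then $N$ embeds in the semisimple module $M/B'$, and so is a summand of $M$.

\medskip

Choose $C$ with $M/B'=(N+B')/B'\oplus C/B'$. Then $M/N\cong C/N'$, so $f$ gives an injection $M\to M/N'=B/N'\oplus S$ taking $B'$ into $B'/N'$. Restricting and projecting, we obtain $g:B\to B/N'$, which is injective on $B'$ and satisfies $g(B')\subseteq B'/N'$. Its kernel $K$ meets $B'$ trivially. Thus $K$ is semisimple, and $B=K\oplus L$ for some $L\supseteq B'$.

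Fix $\m$, and let $Y$ be the image of $B[\m]$ in $B/B'$. As $B/B'$ is semisimple, $B[\m]\cap\m B\subseteq B'$. So $\dim Y\le d_\m(B)$ is finite. The image of $L[\m]$ in $B/B'$ has dimension $\dim Y-\dim K[\m]$. Since $g$ induces an endomorphism of $B/B'$, the image of $g(L[\m])$ in $B/B'$ has at most this dimension.

Let $Z$ be the image of $B[\m]$ in $B/N'$. It maps onto $Y$, and $Z\cap g(L)\subseteq g(L[\m])$ because $g$ is injective on $L$. Therefore $Z\cap g(L)$ has codimension at least $\dim K[\m]$ in $Z$. So $Z$ contains a copy $K'_\m$ of $K[\m]$ with $K'_\m\cap g(L)=0$. Now
$$B=L\oplus K\cong g(L)\oplus\bigoplus_\m K'_\m\subseteq B/N'.$$
As $B$ is Bassian, $N'=0$.
\end{proof}

At a wide prime of height at least $2$, even modules of rank $1$ give counterexamples.

\begin{proposition}\label{height}
If $R$ has a wide prime of height at least $2$, there are a Bassian module $B$, a semisimple module $S$ and a non-summand $N$ of $B\oplus S$ such that $B\oplus S\cong(B\oplus S)/N$.
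\end{proposition}

\begin{proof}
Choose distinct maximal ideals $\m_0,\m_1,\dots$ converging to a prime $\p$ of height at least $2$. Factoring out a suitable minimal prime, we may assume that $R$ is a domain. Let $a,b$ be part of a system of parameters of $R_\p$, and put $t=b/a$ and $X=R_\p[t,t^{-1}]$. Parameters are analytically independent (\cite{M}, Theorem~14.5): a form over $R_\p$ vanishing at $(a,b)$ has all its coefficients in $\p R_\p$. So the powers $t^i$, $i\in\Z$, give a basis of $X/\p X$ over $k(\p)$. Also, $\m_nX=X$ for all $n$.

Let $T_{\m_n}$ have basis $\eps_{n,0},\dots,\eps_{n,n}$, and set $\eps_{n,i}=0$ for all other $i\in\Z$. Let $\tau$ act coordinatewise on $P$ by $\tau\eps_{n,i}=\eps_{n,i-1}$ for $0\le i\le n$. The elements $u_i=(\eps_{n,i})_n$ satisfy $\tau u_i-u_{i-1}\in T$ for all $i\in\Z$. Define $\theta:X\to X/\p X\to P/T$ by $\theta(t^{-i})=u_i+T$, so that $\theta(tx)=\tau\theta(x)$. Put $B=M_\theta$.

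If $B$ embeds in $B/N'$, then $N'\subseteq T$, because $B$ has rank $1$. Each finite-dimensional space $T_{\m_n}$ then embeds in $T_{\m_n}/N'[\m_n]$, so $N'=0$. Thus $B$ is Bassian.

The endomorphism $\gamma(x,u)=(tx,\tau u)$ of $B$ has kernel $N=\bigoplus_nR\eps_{n,0}$. Put $K=\bigoplus_nR\eps_{n,n}$. Since $tX=X$, we have $B=\gamma(B)+T=\gamma(B)+K$. This sum is direct, as $\tau P\cap K=0$. So $B\cong B/N\oplus K$, and $S=K^{(\omega)}$ gives the required isomorphism.

Finally, suppose there is a retraction $B\to N$. By \eqref{proj}, its $n$th component factors through $\pi_{\m_n}$, and so sends $(1,u_0)$ to $\eps_{n,0}$. This cannot hold for every $n$, so $N$ is not a summand.
\end{proof}

We combine the results obtained so far.

\begin{theorem}\label{both}
Consider the condition
\begin{enumerate}
\item[$(*)$] every wide prime of $R$ has height at most $1$ and lies in only countably many primes.
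\end{enumerate}
If $(*)$ holds, then an $R$-module is generalized Bassian if, and only if, it is {\rm B+E}. Conversely, if these two classes coincide and no wide prime lies in exactly $\aleph_1$ primes, then $(*)$ holds.
\end{theorem}

\begin{proof}
Assume $(*)$. There are finitely many minimal primes, and each wide prime contains a wide minimal prime. So the conditions of Theorem~\ref{one} hold, giving (I). By Proposition~\ref{fibre} with $\kappa=\aleph_0$, every Bassian module satisfies the hypothesis of Theorem~\ref{add}, giving (II). The converse follows from Proposition~\ref{height} and Theorem~\ref{one}(b).
\end{proof}

For the rings of most interest, the proviso about $\aleph_1$ disappears.

\begin{corollary}\label{jacobson}
Suppose $R$ is Jacobson or $\dim R\le1$. The generalized Bassian modules are exactly the {\rm B+E}-modules if, and only if, $\Spec R$ is countable and $\dim R\le2$.
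\end{corollary}

\begin{proof}
By Corollary~\ref{countable}, either condition makes $\Spec R$ countable. For the rings considered, $(*)$ then says exactly that $\dim R\le2$.
\end{proof}

This covers all Dedekind domains and all finitely generated algebras over $\Z$ or over a field. In particular, the theorem of \cite{T2} does not extend from singular modules to all modules. Our last result shows that the condition on heights does not by itself imply (II).

\begin{proposition}\label{pid}
Let $R$ be a principal ideal domain with $|R|^{\aleph_0}$ maximal ideals, such as $\mathbb C[x]$. Then neither {\rm(I)} nor {\rm(II)} holds.
\end{proposition}

\begin{proof}
Property (I) fails by Corollary~\ref{countable}. For (II), let $Q$ be the fraction field, and put
$$F_1=R[z],\quad F_2=R[z,z^{-1}],\quad F=F_1\oplus F_2,\quad V_i=QF_i,\quad V=V_1\oplus V_2.$$
Write $e_i$ for $z^i\in F_1$. Let $\varphi:V\to V$ be the $Q$-linear left inverse of multiplication by $z$ with $\varphi(e_0)=0$. Call a subspace $U$ {\it admissible} if $U\subseteq\varphi(U)$.

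To each maximal ideal $\m$ we assign an admissible subspace $U_\m$, a finite-dimensional $R/\m$-space $T_\m$ with an endomorphism $\tau_\m$, and a homomorphism $\theta_\m:F_\m\to T_\m$ vanishing on $F_1$. Since $V$ has at most $|R|^{\aleph_0}$ subspaces, we can arrange the following, using disjoint sets of ideals.
\begin{enumerate}
\item[(i)] Each admissible $U$ equals $U_\m$ for uncountably many $\m$ with $T_\m=0$.
\item[(ii)] For each $h\in R[z]$ with at least two terms, there are infinitely many $\m$, containing no non-zero coefficient of $h$, with $U_\m=hV_2$ and $T_\m=F_2/(\m F_2+h^2F_2)$. Here $\theta_\m$ is the natural map and $\tau_\m=z^{-1}$.
\item[(iii)] There are distinct $\m_0,\m_1,\dots$ with $U_{\m_n}=V_2$ and with $T_{\m_n}$ and $\tau_{\m_n}$ as in Proposition~\ref{height}. Here $\theta_{\m_n}(z^i)=\eps_{n,i}$ for $z^i\in F_2$.
\end{enumerate}
For any remaining $\m$, take $U_\m=0$ and $T_\m=0$. Put $X=\bigcap_\m(F_\m+U_\m)$, so that $X_\m=F_\m+U_\m$. Each $x\in X$ lies in almost all $F_\m$, so we may define
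$$B=\Big\{(x,u)\in X\oplus\prod T_\m:u(\m)=\theta_\m(x)\text{ for almost all }\m\Big\}.$$
Its torsion submodule is $T=\bigoplus T_\m$, and $B_\m\cong X_\m\oplus T_\m$ via $(x,u)\mapsto(x,u(\m))$.

Let $L=\{(x,u)\in B:\varphi(x)\in X\}$. For fixed $x$, we have $\tau_\m\theta_\m(x)=\theta_\m\varphi(x)$ for almost all $\m$. So $\gamma(x,u)=(\varphi(x),\tau u)$ maps $L$ to $B$. Since $X_\m\subseteq\varphi(X_\m)$ for all $\m$, we have $X\subseteq\varphi(X)$. As before, it follows that $B=\gamma(L)\oplus K$, where $K=\bigoplus_nR\eps_{n,n}$. Hence $B\oplus K^{(\omega)}$ embeds in its quotient by $\ker\gamma$. This kernel contains $(e_0,0)$ and is not semisimple, so $B\oplus K^{(\omega)}$ is not generalized Bassian.

\medskip

It remains to prove that $B$ is Bassian. Let $f:B\to B/N$ be injective, and let $W\subseteq V$ be the span of the image of $N$. If $W=0$, then $N\subseteq T$, and $N=0$ because each $T_\m$ has finite dimension. So assume $W\ne0$. The map $f$ induces an injection $g:V\to V/W$. By (i) and Lemma~\ref{count}(b), $g(U)\subseteq(U+W)/W$ for every admissible $U$. In particular, $V_1\not\subseteq W$.

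We claim that there is $h\in Q[z]$ with $g(v)=hv+W$ for all $v$. The dual $V^*=V_1^*\oplus V_2^*$ is a $Q[z]$-module of rank at least $2$, since there are sequences satisfying no linear recurrence. Let $\Omega$ be the set of $\ell\in W^\perp$ with $\ell(V_1)\ne0$; it spans $W^\perp$. For $\ell\in\Omega$, let $j$ be least with $\ell(e_j)\ne0$, and put
$$U=\{v\in V:\ell(z^iv)=0\text{ for }0\le i\le j\}.$$
If $v\in U$, then $zv+ce_0\in U$ for a suitable $c\in Q$, so $U$ is admissible. Thus $\ell\circ g$ vanishes on $U$, and $\ell\circ g=h_\ell\ell$ for some $h_\ell\in Q[z]$.

As $g$ is injective, $\ell\mapsto\ell\circ g$ maps $W^\perp$ onto $V^*$. So $\Omega$ generates $V^*$ over $Q[z]$. Fix a non-torsion $\ell_0\in\Omega$, and put $h=h_{\ell_0}$. If $\ell\in\Omega$ is independent of $\ell_0$ over $Q[z]$, choose $c\in Q\setminus\{0\}$ with $\ell+c\ell_0\in\Omega$. Comparing coefficients gives $h_\ell=h_{\ell+c\ell_0}=h$. These $\ell$ form the complement of two proper subspaces of $W^\perp$, so they span it. The claim follows.

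Injectivity of $g$ now shows that $h\ne0$ and $W\cap hV=0$. So $W$ has finite dimension and $h$ is not constant. Choose $0\ne r\in R$ with $h_1=rh\in R[z]$, and put $U=hV_2$. If $h_1$ has at least two terms, let $\MM$ be the corresponding set in (ii), and let $y=h_1\in F_2$. Otherwise let $\MM$ be the set in (iii), and let $y=z^{-1}\in F_2$. In either case $y$ and $h_1y$ lie in $U\cap F$, and $U_\m=U$ for $\m\in\MM$. Moreover,
\begin{equation}\label{exactly}
\text{exactly one of }\theta_\m(y),\ \theta_\m(h_1y)\text{ is zero, for almost all }\m\in\MM.
\end{equation}

Choose finitely many elements of $N$ whose images $w_i$ form a basis of $W$. For almost all $\m\in\MM$, the module $X_\m/U$ is the $R_\m$-span of one fixed basis of $V/U$. As $W\cap U=0$, we get $X_\m\cap W=\sum R_\m w_i$ for almost all $\m\in\MM$. For these $\m$, the torsion submodule of $(B/N)_\m$ is $T_\m/N[\m]$, and it meets $\m(B/N)_\m$ trivially. Since $f$ is injective, $N[\m]=0$, and $f$ induces an automorphism of $T_\m$.

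For $v\in F$, let $\tilde v=(v,(\theta_\m(v))_\m)\in B$. If $v\in U\cap F$ and $\m\in\MM$, then $\tilde v\equiv\theta_\m(v)$ modulo $\m B_\m$. The element $rf(\tilde y)-(\widetilde{h_1y}+N)$ of $B/N$ is torsion, so it vanishes in almost all localizations. Hence $rf(\theta_\m(y))=\theta_\m(h_1y)$ for almost all $\m\in\MM$. This contradicts \eqref{exactly}.
\end{proof}

Theorems~\ref{one} and~\ref{both} and Proposition~\ref{height} decide whether the two classes coincide for every commutative Noetherian ring, except those in the following problem. Under the continuum hypothesis, $\Z[[x]]$ is one of them.

\begin{problem}
Suppose $R$ satisfies (a) and (b) of Theorem~\ref{one}, all its wide primes have height at most $1$, and one of them lies in exactly $\aleph_1$ primes. Can (II) hold?
\end{problem}

\begin{thebibliography}{99}

\bibitem{CDG1} A. R. Chekhlov, P. V. Danchev and B. Goldsmith, {\it On the Bassian property for Abelian groups}, Arch. Math. (Basel) {\bf 117} (2021), 593--600.

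\bibitem{CDG2} A. R. Chekhlov, P. V. Danchev and B. Goldsmith, {\it On the generalized Bassian property for Abelian groups}, Acta Math. Hungar. {\bf 168} (2022).

\bibitem{DK} P. V. Danchev and P. W. Keef, {\it Generalized Bassian and other mixed Abelian groups with bounded $p$-torsion}, arXiv:2308.00641.

\bibitem{DQZ} P. V. Danchev, T. C. Quynh and J. \v{Z}emli\v{c}ka, {\it Hereditarily and super Bassian modules over certain rings}, arXiv:2603.24188.

\bibitem{DKTZ} S. Das, M. T. Ko\c{s}an, \"O. Ta\c{s}demir and J. \v{Z}emli\v{c}ka, {\it On Bassian and generalized Bassian modules}, J. Algebra Appl. {\bf 25} (2026), doi:10.1142/S0219498826502750.

\bibitem{J} T. Jech, {\it Set Theory}, 3rd ed., Springer, 2003.

\bibitem{M} H. Matsumura, {\it Commutative Ring Theory}, Cambridge Univ. Press, 1986.

\bibitem{T1} A. Tuganbaev, {\it On Bassian modules}, Mathematics {\bf 14} (2026), doi:10.3390/math14010108.

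\bibitem{T2} A. Tuganbaev, {\it Generalized Bassian modules over non-primitive Dedekind prime rings}, arXiv:2601.16201.

\bibitem{ZS} O. Zariski and P. Samuel, {\it Commutative Algebra}, Vol.~II, Van Nostrand, 1960.

\end{thebibliography}

\end{document}
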